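\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\cF{{\cal F}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cV{{\cal V}}
\def\reals{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\Var{{\rm Var}}
\def\AVar{{\rm AVar}}
\def\Tr{{\rm Tr}}
\def\bX{{\mathbf X}}
\def\sT{{\sf T}}
\def\htheta{\widehat{\theta}}
\def\hu{\widehat{u}}
\def\<{\langle}
\def\>{\rangle}

\title{A Short Proof of Variance Breakdown\\ for Huber $(M)$-estimators: $n/p\to m\in(1,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF_\eps$ be the class of $\eps$-contaminated normal laws, and let $I^*$ be the least Fisher information in that class. For linear regression with Gaussian predictors and $n/p\to m$, Donoho and Montanari found the minimax asymptotic variance of the Huber $(M)$-estimator:
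\[
 \inf_{\lambda>0}\ \sup_{F\in\cF_\eps} V_m(\psi_\lambda,F)=
 \begin{cases} (I^*-1/m)^{-1}, & mI^*>1,\\ \infty, & mI^*\le 1.\end{cases}
\]
Their proof compares several state evolutions, assumes that $m$ exceeds an unspecified $m_0(\eps)$, and quotes the validity of state evolution from a companion manuscript.

We give a short proof that works for every $m>1$. Two scalar moments, evaluated at a single trial point, show on which side of that point the estimation error lies. This test is derived directly from the Gaussian min-max theorem, and each half of the formula then takes a few lines. The unique minimax tuning is $\lambda^*=\kappa^*\sqrt{1-1/(mI^*)}$, where $\kappa^*$ is Huber's classical capping parameter.
\end{abstract}

\section{Introduction}

In 1964 Peter Huber posed robust estimation as a game against Nature, and solved the game \cite{Hub64}. Within a decade he was asking how his estimators behave when the number of parameters grows with the sample size \cite{Hub73}. In 2015 Donoho and Montanari \cite{DM15} played the game again with the two growing in proportion, and found that its value can be infinite. The purpose of this note is to prove their theorem briefly and from standard tools.

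\subsection{(M)-estimates of Regression}

We observe $Y=\bX\theta_0+W$. Here $\bX$ is an $n\times p$ design with rows $X_i$, and the errors $W_i$ are i.i.d.\ with law $F$, independent of $\bX$. We also write $W$ for a scalar with law $F$. For $\lambda>0$, let $\psi_\lambda(x)$ be $x$ clipped to $[-\lambda,\lambda]$, and let $\rho_\lambda(x)=\int_0^x\psi_\lambda$. The Huber estimate is
\[
 \htheta^\lambda\in\arg\min_{\theta\in\reals^p}\ \sum_{i=1}^n\rho_\lambda(Y_i-X_i\cdot\theta).
\]

\subsection{Fixed $p$, large $n$ Minimax Robustness}

Fix $\eps\in(0,1)$. Nature chooses $F$ from the class $\cF_\eps$ of laws $(1-\eps)\Phi+\eps H$, where $\Phi$ is standard normal and $H$ is arbitrary. Let $F^*_\eps$ minimize the Fisher information for location over $\cF_\eps$, and put $I^*=I(F^*_\eps)$. In Huber's classical theory the minimax asymptotic variance is $1/I^*$. It is finite for every $\eps$, and it is achieved by $\psi_{\kappa^*}$ for a certain $\kappa^*=\kappa^*(\eps)$.

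\subsection{High-Dimensional Asymptotics}

From now on the entries of $\bX$ are i.i.d.\ $N(0,1/n)$ and $n/p\to m\in(1,\infty)$. There are two natural measures of performance:
\[
 V_m(\psi_\lambda,F)=_{a.s.}\lim_{n\to\infty}\frac1p\|\htheta^\lambda-\theta_0\|^2,
 \qquad
 \AVar(\htheta^\lambda,F)=\lim_{n\to\infty}\frac1p\sum_{j=1}^p\Var(\htheta^\lambda_j).
\]
We will show that the first exists for every $F\in\cF_\eps$. The second exists, and equals the first, on the subclass $\cF_\eps^2$ of laws with finite variance.

El Karoui, Bean, Bickel, Lim and Yu \cite{EK13} discovered that such limits are governed by two scalar equations. Donoho and Montanari \cite{DM16} proved this for strongly convex losses, using approximate message passing and its state evolution. Thrampoulidis, Abbasi and Hassibi \cite{TAH18} treated general convex losses by Gaussian comparison, assuming that a certain convex potential has a unique minimizer. Bellec and Koriyama \cite{BK23a} verified that assumption for a class of losses that includes Huber's.\footnote{See also \cite{BK23b} for data-driven choice of $\lambda$, and \cite{ZVZ26} for heteroscedastic errors.} These works describe the risk at a given $F$.

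\subsection{Variance Breakdown}

The main result of \cite{DM15}, Corollary 5.6 there, concerns the worst $F$:
\begin{equation}\label{eq:main}
 \inf_{\lambda>0}\ \sup_{F\in\cF_\eps}V_m(\psi_\lambda,F)=\cV^*_m(\eps)\equiv
 \begin{cases} (I^*-1/m)^{-1}, & mI^*>1,\\ \infty, & mI^*\le1.\end{cases}
\end{equation}
So the variance breaks down, in the sense of \cite{DH83}, as soon as $mI^*\le 1$.

The proof in \cite{DM15}, the only one we know of, starts from the validity of state evolution for the Huber loss, quoted from an unpublished companion paper. It introduces a second evolution whose threshold floats with the noise level, dominates this by a least-favorable evolution, and identifies the latter with an affine recursion. A calibration map then leads back to fixed thresholds. That map has to be monotone, which is proved for $m>m_0(\eps)$.

Our argument involves no evolution and no calibration. The two scalar equations are a variance equation and a slope equation, in a noise level $\tau$ and a regularization $r$. State evolution solves the slope equation for $r$. \emph{We solve the variance equation for $r$ instead}, and then the sign of the discrepancy in the slope equation says whether $\tau$ is too large or too small. Both moments increase with $r$, and remote outliers maximize the first while minimizing the second. Hence one trial pair $(\tau,r)$ bounds the risk for all $F\in\cF_\eps$ at once.

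The regularized score and the moment bounds (\ref{eq:envelope}) come from \cite{DM16,DM15} and go back to Huber. Locating an estimator by Gaussian comparison is the method of \cite{Sto13,TOH15,TAH18}, and our function $M(\tau)$ is the potential of \cite{TAH18,BK23a}. What we add is the test in Lemma \ref{lem:test}, its use in Section \ref{sec:LF}, and a short derivation of the facts behind it. Apart from textbook probability and Huber's classical solution, the only result we quote is Theorem \ref{thm:gordon}.

\subsection{Illustration}

The proof yields the minimax tuning in closed form: $\lambda^*=\kappa^*\sqrt{1-1/(mI^*)}$. Table \ref{tab} shows it shrinking as breakdown approaches.

\begin{table}[h]
\centering
\begin{tabular}{r|cccc}
$\eps$ & 0.05 & 0.10 & 0.15 & 0.20\\ \hline
$\kappa^*$ & 1.40 & 1.14 & 0.98 & 0.86\\
$I^*$ & 0.796 & 0.671 & 0.572 & 0.489\\
$\lambda^*$ & 0.85 & 0.58 & 0.35 & --\\
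$\cV_2^*(\eps)$ & 3.38 & 5.84 & 13.9 & $\infty$
\end{tabular}
\caption{Classical constants, minimax tuning and minimax variance at $m=2$.}
\label{tab}
\end{table}

\section{Reminders}

\subsection{Classical Minimax Asymptotic Variance}

Throughout, $Z\sim N(0,1)$ is independent of $W$. For $\kappa>0$ put
\[
 A(\kappa)=(1-\eps)\,\E\psi_\kappa^2(Z)+\eps\kappa^2,\qquad B(\kappa)=(1-\eps)\,\P(|Z|<\kappa).
\]
The ratio $A/B^2$ is the classical worst-case variance of $\psi_\kappa$. We need Huber's result in the following form; the Appendix recalls the calculation.

\begin{lemma}[Huber \cite{Hub64}]\label{lem:huber}
We have $A(\kappa^*)=B(\kappa^*)=I^*$, and $B(\kappa)^2/A(\kappa)<I^*$ for all $\kappa\ne\kappa^*$.
\end{lemma}

\subsection{Regularized Score Functions}

For $r>0$ let
\[
 \Psi(z;r)=r\,\psi_\lambda\Big(\frac z{1+r}\Big)=\frac r{1+r}\,\psi_{\lambda(1+r)}(z),
\]
and for $\tau>0$ define its two moments
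\[
 \cA(\tau,r)=\E\,\Psi^2(W+\tau Z;r),\qquad
 \cB(\tau,r)=\E\,\Psi'(W+\tau Z;r)=\frac r{1+r}\,\P\big(|W+\tau Z|<\lambda(1+r)\big).
\]
Both are continuous in $(\tau,r)$ and strictly increasing in $r$. As $r$ runs over $(0,\infty)$, $\cA$ rises from $0$ to $\E(W+\tau Z)^2\ge\tau^2$. The two equations mentioned in the Introduction are $\cA=\tau^2/m$ and $\cB=1/m$.

\subsection{Gaussian Comparison}

The first inequality below is essentially Gordon's \cite{Gor88}. The second follows from it by exchanging min and max, an idea due to Stojnic \cite{Sto13}. For both, see \cite{TOH15}, or \cite[Theorem II.1 and its proof]{TOH14}.

\begin{thm}[Gaussian min-max theorem]\label{thm:gordon}
Let $G\in\reals^{n\times p}$, $g\in\reals^p$, $h\in\reals^n$ have i.i.d.\ $N(0,1)$ entries. Let $U\subset\reals^p$ and $K\subset\reals^n$ be compact, let $f:K\to\reals$ be continuous, and put
\[
 P=\min_{u\in U}\max_{y\in K}\big\{f(y)-\<y,Gu\>\big\},\qquad
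 Q=\min_{u\in U}\max_{y\in K}\big\{f(y)+\|u\|\<h,y\>-\|y\|\<g,u\>\big\}.
\]
Then $\P(P<a)\le2\,\P(Q\le a)$ for all $a\in\reals$. If $U$ and $K$ are convex and $f$ is concave, then also $\P(P>a)\le2\,\P(Q\ge a)$.
\end{thm}

\section{A Test for the Asymptotic Variance}\label{sec:test}

In this section $\lambda$ and $F$ are fixed, and $\rho=\rho_\lambda$. The first three results are proved in the Appendix.

\subsection{Solving the Variance Equation First}

\begin{definition}
For $\tau>0$, let $r(\tau)$ be the unique $r>0$ with $\cA(\tau,r)=\tau^2/m$; it exists because $m>1$. Put
\[
 D(\tau)=\frac{\tau}{r(\tau)}\Big(\cB(\tau,r(\tau))-\frac1m\Big),\qquad
 \tau_\infty=\tau_\infty(\lambda,F)=\inf\{\tau>0:D(\tau)\ge0\}\in[0,\infty].
\]
\end{definition}

With $r=r(\tau)$, introduce the random variables
\begin{equation}\label{eq:xy}
 y_\tau=\psi_\lambda\Big(\frac{W+\tau Z}{1+r}\Big),\qquad x_\tau=W+\tau Z-r\,y_\tau .
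\end{equation}
Checking the clipped and unclipped cases gives $y_\tau=\psi_\lambda(x_\tau)$. Let $s_\tau=(\E y_\tau^2)^{1/2}$. The definition of $r$, and Gaussian integration by parts in the form $\E[Zy_\tau]=\tau\cB/r$, give
\begin{equation}\label{eq:D}
 r\,s_\tau=\tau/\sqrt m,\qquad D(\tau)=\E[Zy_\tau]-s_\tau/\sqrt m .
\end{equation}

\begin{lemma}\label{lem:mono}
If $F\in\cF_\eps$, then $D$ is strictly increasing.
\end{lemma}

\subsection{Locating the Estimator}

Put $G=\sqrt n\,\bX$, with rows $G_i$. The scaled error $\hu=(\htheta^\lambda-\theta_0)/\sqrt n$ minimizes the convex function
\[
 L(u)=\frac1n\sum_{i=1}^n\big[\rho(W_i-G_i\cdot u)-\rho(W_i)\big].
\]
Let $M(\tau)=\E[\rho(x_\tau)-\rho(W)]$. This is finite for any $F$, since the integrand is at most $\lambda(\tau|Z|+r\lambda)$ in absolute value. The next lemma says that $D(\tau)$ acts as the radial slope of $L$.

\begin{lemma}\label{lem:slope}
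Let $F$ be any law on $\reals$, let $\tau,\eta>0$, and let $T\subset[0,\infty)$ be a compact interval. There are $C,c>0$ such that, with probability at least $1-Ce^{-cn}$,
\[
 \min_{\|u\|\le\tau}L(u)\le M(\tau)+\eta,\qquad
 \min_{\|u\|\in T}L(u)\ge M(\tau)+\min_{t\in T}\,(t-\tau)D(\tau)-\eta .
\]
\end{lemma}

\begin{thm}\label{thm:limit}
For $F\in\cF_\eps$, the limit $V_m(\psi_\lambda,F)$ exists and equals $m\tau_\infty^2$. For $F\in\cF^2_\eps$, also $\AVar(\htheta^\lambda,F)=m\tau_\infty^2$.
\end{thm}

\subsection{The Test}

\begin{lemma}\label{lem:test}
Let $F\in\cF_\eps$, and let $\tau,r>0$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\cA(\tau,r)\le\tau^2/m$ and $\cB(\tau,r)\ge1/m$, then $\tau_\infty\le\tau$.
\item[(b)] If $\cA(\tau,r)>\tau^2/m$ and $\cB(\tau,r)<1/m$, then $\tau_\infty>\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both moments increase with $r$. In case (a) we therefore have $r(\tau)\ge r$, so $\cB(\tau,r(\tau))\ge1/m$ and $D(\tau)\ge0$. In case (b) the two inequalities persist at some $\tau'>\tau$. Then $r(\tau')<r$, so $D(\tau')<0$, and $\tau_\infty\ge\tau'$ by Lemma \ref{lem:mono}.
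\end{proof}

\section{Least-Favorable Contamination}\label{sec:LF}

\subsection{Bounds for $\cA$ and $\cB$}

Let $F_{\eps,\mu}=(1-\eps)\Phi+\frac\eps2(\delta_\mu+\delta_{-\mu})\in\cF^2_\eps$. Given $\lambda,\tau,r$, abbreviate
\[
 \sigma=\sqrt{1+\tau^2},\qquad b=\frac r{1+r},\qquad \kappa=\frac{\lambda(1+r)}\sigma,
\]
so that $\Psi(\cdot\,;r)=b\,\psi_{\kappa\sigma}$. On the normal component of $F$, the sum $W+\tau Z$ is $N(0,\sigma^2)$. On the contaminating component we use only $\psi^2_{\kappa\sigma}\le\kappa^2\sigma^2$ and $\psi'_{\kappa\sigma}\ge0$. Thus for every $F\in\cF_\eps$,
\begin{equation}\label{eq:envelope}
 \cA(\tau,r)\le\bar\cA\equiv b^2\sigma^2A(\kappa),\qquad
 \cB(\tau,r)\ge\bar\cB\equiv b\,B(\kappa).
\end{equation}
By bounded convergence, $\cA\to\bar\cA$ and $\cB\to\bar\cB$ when $F=F_{\eps,\mu}$ and $\mu\to\infty$.

\subsection{Two Applications of the Test}

When $mI^*>1$, define $\tau_*$ and $\lambda^*$ by
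\[
 \frac{\tau_*^2}{1+\tau_*^2}=\frac1{mI^*},\qquad \lambda^*=\frac{\kappa^*}{\sqrt{1+\tau_*^2}} .
\]
When $mI^*\le1$, put $\tau_*=\infty$. In both cases $m\tau_*^2=\cV_m^*(\eps)$.

\begin{lemma}[Upper bound]\label{lem:upper}
If $mI^*>1$, then $\tau_\infty(\lambda^*,F)\le\tau_*$ for every $F\in\cF_\eps$.
\end{lemma}

\begin{proof}
Take $\lambda=\lambda^*$, $\tau=\tau_*$ and $r=\tau_*^2$. Then $\kappa=\kappa^*$ and $b=\tau^2/\sigma^2=1/(mI^*)$. By Lemma \ref{lem:huber},
\[
 \bar\cB=bI^*=1/m,\qquad \bar\cA=b^2\sigma^2I^*=\tau^2/m .
\]
Now apply (\ref{eq:envelope}) and Lemma \ref{lem:test}(a).
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\lambda>0$, and let $\tau\in(0,\tau_*]$ be finite. Unless $\tau=\tau_*$ and $\lambda=\lambda^*$, we have $\tau_\infty(\lambda,F_{\eps,\mu})>\tau$ for all large $\mu$.
\end{lemma}

\begin{proof}
As a function of $r$, $\bar\cA=(1-\eps)\E\Psi^2(\sigma Z;r)+\eps\lambda^2r^2$ increases strictly and continuously from $0$ to $\infty$. Choose $r$ with $\bar\cA=\tau^2/m$. By Lemma \ref{lem:huber} and $\tau\le\tau_*$,
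\[
 \bar\cB^2=\frac{\tau^2}{m\sigma^2}\cdot\frac{B(\kappa)^2}{A(\kappa)}\le\frac{\tau^2I^*}{m\sigma^2}\le\frac1{m^2}.
\]
Equality throughout would force $\kappa=\kappa^*$, $\tau=\tau_*$ and $b=1/(mI^*)$. Then $r=\tau_*^2$ and $\lambda=\kappa^*\sigma/(1+r)=\lambda^*$, which is the excluded case. So $\bar\cB<1/m$.

Increase $r$ slightly, so that $\bar\cA>\tau^2/m$ and still $\bar\cB<1/m$. For large $\mu$ the moments under $F_{\eps,\mu}$ obey the same strict inequalities, and Lemma \ref{lem:test}(b) applies.
\end{proof}

\section{Minimax Variance of the Huber $(M)$-estimates}

Since $V_m=m\tau_\infty^2$ by Theorem \ref{thm:limit}, the last two lemmas give the result of Donoho and Montanari, with no restriction on $m$.

\begin{thm}\label{thm:main}
Fix $\eps\in(0,1)$ and $m\in(1,\infty)$.
\begin{itemize}
\item Suppose $mI^*>1$, and let $\lambda^*=\kappa^*\sqrt{1-1/(mI^*)}$. For every $F\in\cF_\eps$,
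\[
 V_m(\psi_{\lambda^*},F)\le\cV_m^*(\eps)=\frac1{I^*-1/m}=\lim_{\mu\to\infty}V_m(\psi_{\lambda^*},F_{\eps,\mu}).
\]
For every $\lambda\ne\lambda^*$, we have $V_m(\psi_\lambda,F_{\eps,\mu})>\cV_m^*(\eps)$ for all large $\mu$.
\item Suppose $mI^*\le1$. For every $\lambda>0$, we have $V_m(\psi_\lambda,F_{\eps,\mu})\to\infty$ as $\mu\to\infty$.
\end{itemize}
In particular (\ref{eq:main}) holds, and in the first case $\lambda^*$ is the unique minimax tuning. All of this remains true with $\AVar$ in place of $V_m$ and $\cF^2_\eps$ in place of $\cF_\eps$.
\end{thm}

\begin{proof}
The inequality at $\lambda^*$ is Lemma \ref{lem:upper}. Lemma \ref{lem:lower} with $\tau\uparrow\tau_*$ gives $\liminf_{\mu}V_m(\psi_\lambda,F_{\eps,\mu})\ge\cV_m^*(\eps)$ for every $\lambda$, which yields both limits. The same lemma with $\tau=\tau_*$ gives the strict inequality for $\lambda\ne\lambda^*$. The last sentence follows from Theorem \ref{thm:limit}.
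\end{proof}

\begin{remark}\label{rem:saddle}
The game has the same value if Nature moves first: $\inf_\lambda V_m(\psi_\lambda,F_{\eps,\mu})\to\cV_m^*(\eps)$ as $\mu\to\infty$. This is not needed above; a proof is at the end of the Appendix.
\end{remark}

\section{Discussion}

The argument in \cite{DM15} takes as given that $\AVar=m\tau^2$, where $(\tau,r)$ solves $\cA=\tau^2/m$ and $\cB=1/m$. Any such solution has $D(\tau)=0$, and so $\tau=\tau_\infty$ by Lemma \ref{lem:mono}. A reader who grants the same input can therefore skip Lemma \ref{lem:slope} and Theorem \ref{thm:limit}. The minimax analysis itself consists of Lemmas \ref{lem:mono}, \ref{lem:test}, \ref{lem:upper} and \ref{lem:lower}.

The trial point also explains the form of the answer. At $\lambda=\lambda^*$ and $r=\tau_*^2$, the effective score clips at exactly $\kappa^*$ standard deviations of the effective noise. There Huber's identity $A=B$ makes the variance equation and the slope equation coincide.

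As in \cite{DM15}, the minimum is over Huber estimates only. Optimal losses in this regime differ from the classical ones \cite{BBEKY13}, and Theorem \ref{thm:main} makes no claim about other losses.

\section*{Appendix: Proofs}

\subsection*{Proof of Lemma \ref{lem:huber}}

Let $\phi$ be the normal density, so that $B'=2(1-\eps)\phi$. Put $q=1-B-B'/\kappa$. Since $q'=B'/\kappa^2$, the function $q$ increases strictly from $-\infty$ to $\eps$. Its zero is $\kappa^*$: indeed $q=0$ is Huber's condition that $(1-\eps)\phi(0)e^{-\rho_\kappa}$ have total mass one, and this is then the density of $F_\eps^*$. Its score is $\psi_{\kappa^*}$, so $I^*=\int\psi'_{\kappa^*}\,dF_\eps^*=B(\kappa^*)$.

Direct calculation gives $A=B+\kappa^2q$ and $A'=2\kappa(1-B)$. Hence $A(\kappa^*)=B(\kappa^*)$, and
\[
 (A/B^2)'=2\kappa\,q\,(B-\kappa B')/B^3 .
\]
As $B-\kappa B'=(1-\eps)\E[Z^2;|Z|<\kappa]>0$, the ratio $A/B^2$ has its only minimum at $\kappa^*$. \qed

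\subsection*{Proof of Lemma \ref{lem:mono}}

Let $\tau_1<\tau_2$, and write $x_j,y_j,r_j,s_j$ for the quantities attached to $\tau_j$. Since $\psi_\lambda$ is nondecreasing and $1$-Lipschitz,
\[
 (y_2-y_1)^2\le(y_2-y_1)(x_2-x_1)=(\tau_2-\tau_1)Z(y_2-y_1)-(y_2-y_1)(r_2y_2-r_1y_1).
\]
By $\E y_1y_2\le s_1s_2$ and (\ref{eq:D}), the last product has mean at least
\[
 (s_2-s_1)(r_2s_2-r_1s_1)=(s_2-s_1)(\tau_2-\tau_1)/\sqrt m .
\]
Taking expectations and using (\ref{eq:D}) again,
\[
 \E(y_2-y_1)^2\le(\tau_2-\tau_1)\big(D(\tau_2)-D(\tau_1)\big).
\]
The left side is positive, because $y_1<0<y_2$ on the event $\tau_1Z<-W<\tau_2Z$, which has positive probability. \qed

\subsection*{Proof of Lemma \ref{lem:slope}}

Recall that $\rho(z)=\max_{|y|\le\lambda}(yz-y^2/2)$, attained at $y=\psi_\lambda(z)$. With $K=[-\lambda,\lambda]^n$, this gives
\[
 nL(u)=\max_{y\in K}\{f(y)-\<y,Gu\>\},\qquad f(y)=\<y,W\>-\tfrac12\|y\|^2-\textstyle\sum_i\rho(W_i).
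\]
We apply Theorem \ref{thm:gordon} conditionally on $W$, once with $U=\{\|u\|\le\tau\}$ and once with $U=\{\|u\|\in T\}$, and then average over $W$. So it suffices to prove the two bounds with $L$ replaced by
\[
 \ell(u)=\frac1n\max_{y\in K}\big\{f(y)+\|u\|\<h,y\>-\|y\|\<g,u\>\big\}.
\]

Let $r=r(\tau)$. Define $\bar x,\bar y\in\reals^n$ coordinatewise by (\ref{eq:xy}), with $(W_i,h_i)$ in place of $(W,Z)$. Put
\[
 M_n=\frac1n\sum_i[\rho(\bar x_i)-\rho(W_i)],\qquad
 D_n=\frac{\<h,\bar y\>-\|g\|\|\bar y\|}n,\qquad
 \Delta_n=\frac{|r\|\bar y\|-\tau\|g\||}{\sqrt n}.
\]
Since $\bar x=W+\tau h-r\bar y$ and $\bar y=\psi_\lambda(\bar x)$,
\begin{equation}\label{eq:Mn}
 nM_n=\max_{y\in K}\{f(y)+\tau\<h,y\>-r\<\bar y,y\>\}=f(\bar y)+\tau\<h,\bar y\>-r\|\bar y\|^2 .
\end{equation}

For the upper bound take $u=\tau g/\|g\|$. Every $y\in K$ has $\|y\|\le\lambda\sqrt n$, so $\tau\|g\|\|y\|\ge r\<\bar y,y\>-n\lambda\Delta_n$. The first equality in (\ref{eq:Mn}) gives
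\[
 \ell(\tau g/\|g\|)\le M_n+\lambda\Delta_n .
\]
For the lower bound let $\|u\|=t$ and take $y=\bar y$. Using $\<g,u\>\le t\|g\|$ and the second equality in (\ref{eq:Mn}),
\[
 \ell(u)\ge f(\bar y)/n+tD_n\ge M_n+(t-\tau)D_n-\lambda\Delta_n .
\]

Finally, $M_n$, $\<h,\bar y\>/n$, $\|\bar y\|^2/n$ and $\|g\|^2/p$ are averages of i.i.d.\ variables whose moment generating functions are finite near zero. By Chernoff's bound and (\ref{eq:D}), the triple $(M_n,D_n,\Delta_n)$ lies in any given neighborhood of $(M(\tau),D(\tau),0)$, except with exponentially small probability. \qed

\subsection*{Proof of Theorem \ref{thm:limit}}

Since $\|\htheta^\lambda-\theta_0\|^2/p=(n/p)\|\hu\|^2$, we work with $\hu$.

\medskip\noindent\emph{Almost sure limit.}
Suppose $\tau_\infty<\tau<t$, so that $D(\tau)>0$ by Lemma \ref{lem:mono}. Apply Lemma \ref{lem:slope} with $T=\{t\}$ and $\eta$ small. By Borel--Cantelli, almost surely for large $n$,
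\[
 \min_{\|u\|=t}L(u)>\min_{\|u\|\le\tau}L(u).
\]
This forces $\|\hu\|<t$. Otherwise the segment from $\hu$ to a minimizer over the ball would meet the sphere $\|u\|=t$, contradicting the convexity of $L$.

Suppose instead $0<t<\tau<\tau_\infty$, so that $D(\tau)<0$. With $T=[0,t]$ we get in the same way $\min_{\|u\|\le t}L>\min_{\|u\|\le\tau}L$, and so $\|\hu\|>t$. Letting $t\to\tau_\infty$ along sequences, we conclude that $\|\hu\|\to\tau_\infty$ almost surely.

\medskip\noindent\emph{Second moment.}
Now let $\E W^2<\infty$. From $L(\hu)\le L(0)$ and $\lambda|z|-\lambda^2/2\le\rho(z)\le\lambda|z|$ we get $\|G\hu\|_1\le2\|W\|_1+n\lambda/2$. Hence
\[
 \|\hu\|\le R/S,\qquad R=2\|W\|_1/n+\lambda/2,\qquad S=\min_{\|u\|=1}\|Gu\|_1/n .
\]
The variables $R$ and $S$ are independent, and $R^2\le8\|W\|^2/n+\lambda^2/2$ is uniformly integrable in $n$.

Apply Lemma \ref{lem:slope} to the noise $W\equiv0$, with $\tau=1$ and $T=\{1\}$. For this noise $M(1)>0$ and $L(u)\le\lambda\|Gu\|_1/n$. So $\P(S<S_0)\le Ce^{-cn}$ for some constant $S_0>0$.

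Next, $S^{-2}\le n^2\,\Tr\,(G^\sT G)^{-1}$. Each diagonal entry of $(G^\sT G)^{-1}$ is the reciprocal of a $\chi^2_{n-p+1}$ variable, and has second moment at most $1$ once $n\ge p+4$. Thus $\E S^{-4}\le n^6$, and by independence and Cauchy--Schwarz,
\[
 \E\big[\|\hu\|^2;\,S<S_0\big]\le\E R^2\cdot n^3\,(Ce^{-cn})^{1/2}\to0 .
\]
On $\{S\ge S_0\}$ we have $\|\hu\|^2\le R^2/S_0^2$, which is uniformly integrable. Therefore $\E\|\hu\|^2\to\tau_\infty^2$.

\medskip\noindent\emph{Mean.}
The minimizer is almost surely unique. To see this, let $J$ index the residuals at $\hu$ that lie in $(-\lambda,\lambda)$. If $|J|<p$, stationarity puts a signed sum $\sum_{i\notin J}\pm G_i$ in the span of $(G_i)_{i\in J}$. This has probability zero for each choice of $J$ and signs. So $|J|\ge p$, these rows span $\reals^p$, and $L$ is strictly convex near $\hu$.

Replacing $G$ by $-G$ therefore replaces $\hu$ by $-\hu$. Hence $\E\hu=0$, and the variance equals the mean squared error.\footnote{One may prefer to take variances over $W$ alone, with $\bX$ held fixed. Since $S\ge S_0$ eventually, the same domination gives $\E[\|\hu\|^2\,|\,\bX]\to\tau_\infty^2$ almost surely. The conditional variance is at most the conditional mean squared error, with equality for symmetric laws such as $F_{\eps,\mu}$. So Theorem \ref{thm:main} also holds in that reading, with $\limsup$ in the upper bound.} \qed

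\subsection*{Proof of Remark \ref{rem:saddle}}

Fix $0<\tau<\tau_*$, so that $m\tau^2<\sigma^2/I^*$, and let $F=F_{\eps,\mu}$. For any $\lambda$, at $r=r(\tau)$ and $k=\lambda(1+r)$, the condition $D(\tau)<0$ is equivalent to
\[
 m\tau^2<\frac{\cA}{\cB^2}=\frac{\E\psi_k^2(W+\tau Z)}{\P(|W+\tau Z|<k)^2}.
\]
It suffices to check this for all $k>0$ at once, when $\mu$ is large.

For $k>\mu/2$ the ratio is at least $\E\psi^2_{\mu/2}(W+\tau Z)$, which tends to infinity. For $k\le\mu/2$, put $\delta=\P(|\mu+\tau Z|<k)\le(2k/\tau)\,\phi(\mu/2\tau)$. Since $B(k/\sigma)$ is at least a constant times $\min(k,1)$, we have $\delta=o(1)\,B(k/\sigma)$ uniformly in $k$. The numerator is at least $(1-\delta)\sigma^2A(k/\sigma)$, and the denominator is $(B(k/\sigma)+\eps\delta)^2$. By Lemma \ref{lem:huber} the ratio is at least $(1-o(1))\,\sigma^2/I^*$.

So $\inf_\lambda\tau_\infty(\lambda,F_{\eps,\mu})\ge\tau$ for large $\mu$. Let $\tau\uparrow\tau_*$, and use Lemma \ref{lem:upper} for the reverse inequality. \qed

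\end{document}
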